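# The enhanced Langlands parameter of a depth zero supercuspidal representation of a classical group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a symplectic, orthogonal or unitary group over a $p$-adic field, $p\neq2$. We give closed formulas for the Langlands parameter of every depth zero supercuspidal representation of $G$, and for the character of the component group attached to it by the endoscopic classification. Both are read off from one family of signed half-integers: the absolute values give the parameter, and the signs give the character.

## 1. Introduction

The local Langlands correspondence of Arthur and others attaches to an irreducible representation $\pi$ of a classical group a parameter $\varphi_\pi$ and a character $\eta_\pi$ of its component group. A depth zero supercuspidal $\pi$ is induced from a pair $(\rho_0,\rho_1)$ of cuspidal representations of finite classical groups. We compute $(\varphi_\pi,\eta_\pi)$ from this pair.

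**Previous results.** Lust and Stevens [LS] computed $\varphi_\pi$ up to unramified twists of its constituents. This places $\pi$ in a union of one, two or four L-packets. Tam [T] removed the ambiguity in the "typically almost symmetric" case, where $\rho_0$ and $\rho_1$ have the same Lusztig invariants and the group is $\mathrm{Sp}_{4n}$, even orthogonal or unramified even unitary. Neither paper determines $\eta_\pi$.

Comparisons with Arthur's classification are known for special families, such as unipotent representations of $\mathrm{SO}_{2n+1}$ for large $p$ [W2] and toral supercuspidals [O]. The semisimple Fargues–Scholze parameter has been computed on inertia, and completely for non-singular representations [CF]; see also [Fu]. Mishra [Mi] constructs a bijection between depth zero supercuspidals and cuspidal enhanced parameters for general groups. I know of no comparison of that bijection with the endoscopic one.

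**What is new.**

* Theorem A determines $\varphi_\pi$ for **all** depth zero supercuspidals, with no symmetry hypothesis. Odd orthogonal, ramified unitary and non-quasi-split groups are included.
* Theorem B determines $\eta_\pi$, that is, the position of $\pi$ **inside** its packet, for every odd $p$.

For the non-quasi-split even unitary and even orthogonal groups, Theorem B holds up to one change of normalisation, independent of $\pi$, which I do not identify. For all other groups the normalisation is explicit.

The proof computes the standard intertwining operator on a two-dimensional space, in the manner of Casselman. Its determinant gives the reducibility point. Its residue gives $\eta_\pi$ through the local intertwining relation. The finite sums that occur are those of Blasco–Blondel [BB] and Tam [T]. Related signs appear in work on the finite theta correspondence [MQZ].

## 2. Statement of the results

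### 2.1. Groups and types

Let $F_0/\mathbb Q_p$ be finite, $p$ odd. Let $F/F_0$ have degree at most $2$, with involution $x\mapsto\bar x$. Let $\mathfrak o\supset\mathfrak p$ be the integers of $F$ and their maximal ideal, $k/k_0$ the residue extension, $q=|k|$, and $\omega$ the quadratic character of $k^\times$. Fix a uniformiser $\varpi$ of $F$, with $\bar\varpi=-\varpi$ if $F/F_0$ is ramified and $\bar\varpi=\varpi$ otherwise. Fix a character $\psi$ of $F_0$ that induces a nontrivial character of $k_0$. If $k=k_0$, put
$$\mathfrak g=q^{-1/2}\sum_{c\in k^\times}\omega(c)\psi(c).$$

Let $V=F^n$ carry a nondegenerate form $h(v,v')=v^\dagger Jv'$. Here $\dagger$ is conjugate transpose and $J^\dagger=\epsilon J$, with $\epsilon=\pm1$, and $\epsilon=1$ if $F\ne F_0$. Let $G=G(V)$ be the full isometry group, and put $\operatorname{disc}V=(-1)^{n(n-1)/2}\det J$. For odd orthogonal $V$, Langlands parameters refer to the restriction to $\mathrm{SO}(V)$.

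Choose a basis in which $J=\operatorname{diag}(J_0,\varpi J_1)$, with $J_i$ unimodular of size $n_i$. Reducing $J_i$ gives an $\epsilon_i$-hermitian space $\mathsf V_i$ over $k$, where $\epsilon_0=\epsilon$ and $\epsilon_1=\epsilon\bar\varpi/\varpi$. In the ramified unitary case, $\mathsf V_0$ is orthogonal and $\mathsf V_1$ is symplectic. The stabiliser $K$ of $L=\mathfrak o^n$ has reductive quotient $K/K^+=G(\mathsf V_0)\times G(\mathsf V_1)$.

Call an irreducible representation of $G(\mathsf V)$ *cuspidal* if it has no nonzero vector fixed by the unipotent radical of the stabiliser of a nonzero totally isotropic subspace. Split $\mathrm O_2$ has no such representation, and we also exclude it as a choice of $G$ in the theorems. The depth zero supercuspidal representations of $G$ are the
$$\pi=\operatorname{c-Ind}_K^G(\rho_0\otimes\rho_1),\qquad \rho_i\text{ cuspidal},$$
and $\pi^{K^+}=\rho_0\otimes\rho_1$ ([MP], [LS, §3], [T, §2.4]).

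### 2.2. Self-dual representations of $\mathrm{GL}_m$

A supercuspidal $\tau$ of $\mathrm{GL}_m(F)$ is *self-dual* if it is isomorphic to $\tau^*:a\mapsto\tau(a^{\dagger-1})$. It is *good* if its parameter $\varphi_\tau$ has the same sign, (conjugate-)orthogonal or (conjugate-)symplectic, as the parameters of $G$. Otherwise it is *bad*.

Let $\Sigma$ be the set of self-dual depth zero supercuspidals of all $\mathrm{GL}_m(F)$. Each $\tau\in\Sigma$ is induced from an extension of a cuspidal representation $\bar\tau$ of $\mathrm{GL}_m(k)$. This corresponds to a monic irreducible $f\in k[X]$ of degree $m$ which is *self-dual*: its roots are stable under $x\mapsto x^{-|k_0|}$. Exactly two elements of $\Sigma$ lie over each $f$. They are distinguished by the scalar $\tau(\varpi)$, which satisfies $\tau(\varpi\bar\varpi)=1$.

We have $\varphi_\tau=\operatorname{Ind}_{E/F}\xi$, where $E/F$ is unramified of degree $m$, $\xi$ extends Green's parameter of $\bar\tau$, and $\xi(\varpi)=(-1)^{m-1}\tau(\varpi)$. There are two kinds of $f$.

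* $f$ is *exceptional* if $k=k_0$ and $f=X\mp1$. Then $\bar\tau$ is $\chi_+=1$ or $\chi_-=\omega$ respectively. The two $\tau$ are characters, and are both good or both bad.
* Otherwise $f$ is *ordinary*. Then $m$ is odd if $k\neq k_0$ and even if $k=k_0$. The character $\xi$ is conjugate-self-dual for an unramified quadratic extension $E/E_0$, and $\varphi_\tau$ has the sign of $\xi$. Hence $\bar\tau(-1)=1$, and exactly one $\tau$ over $f$ is good.

When $F=F_0$, write $1,\omega_0$ for the characters over $X-1$, and $\omega_1,\omega_2$ for those over $X+1$, with $\omega_1(\varpi)=1$. In this case an orthogonal $\varphi_\tau$ over an ordinary $f$ has determinant $\omega_0$.

### 2.3. Signed invariants of finite cuspidal representations

Let $\rho$ be a cuspidal representation of $G(\mathsf V)$. Let $N_f$ be the multiplicity of $f$ in the characteristic polynomial of the semisimple element labelling its Lusztig series. We use the subscript $\pm$ for $f=X\mp1$. By Lusztig ([Lu]; see [LS, §7]), only self-dual $f$ occur, and there are integers $m_f\geq0$ as in the following table, which also defines $r_f$.

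| $f$ and $\mathsf V$ | $N_f$ | $r_f$ |
|---|---|---|
| $f$ ordinary | $m_f(m_f+1)/2$ | $m_f+\frac12$ |
| $X\mp1$, odd orthogonal | $2m_\pm(m_\pm+1)$ | $2m_\pm+1$ |
| $X\mp1$, even orthogonal | $2m_\pm^2$ | $2m_\pm$ |
| $X-1$, symplectic | $2m_+(m_++1)+1$ | $2m_++1$ |
| $X+1$, symplectic | $2m_-^2$ | $2m_-$ |

Let $\mathrm r_v$ be the reflection in $v$, and let $u_v(c)=1+c\,v\,h(v,\cdot)$. Put
$$\Theta_\pm(\rho)=\sum_{h(v,v)\ne0}\chi_\pm(h(v,v))\operatorname{tr}\rho(\mathrm r_v)\qquad(\mathsf V\text{ orthogonal}),$$
$$\Theta_\pm(\rho)=\mathfrak g_\pm^{-1}\sum_{v\in\mathsf V}\sum_{c\in k^\times}\chi_\pm(c)\operatorname{tr}\rho(u_v(c))\qquad(\mathsf V\text{ symplectic}),$$
where $\mathfrak g_+=1$ and $\mathfrak g_-=\mathfrak g$. These sums involve at most two nontrivial conjugacy classes. Lemma 2 shows that $\Theta_\pm$ is real and vanishes exactly when $r_\pm=0$. Define
$$x_f(\rho)=(-1)^{m_f}r_f\in\tfrac12+2\mathbb Z\quad(f\text{ ordinary}),\qquad x_\pm(\rho)=r_\pm\operatorname{sgn}\Theta_\pm(\rho).$$
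The definitions include $\mathsf V=0$. For orthogonal $\mathsf V$, put $d(\mathsf V)=\omega(\operatorname{disc}\mathsf V)$.

### 2.4. The theorems

Let $\pi=\operatorname{c-Ind}_K^G(\rho_0\otimes\rho_1)$. For $\tau\in\Sigma$ over $f$, write $x_i=x_f(\rho_i)$ and set
$$t_\tau=\begin{cases}\iota\,(x_1-x_0)/2& f\text{ ordinary, }\tau\text{ good},\\ (x_0+x_1)/2& f\text{ ordinary, }\tau\text{ bad},\\ o(\tau)\,(x_0+\nu(\tau)x_1)/2& f\text{ exceptional}.\end{cases}$$
Here $\nu(\tau)=\tau(\varpi)$, except that $\nu(\tau)=\tau(-2\varpi)\mathfrak g$ when $F/F_0$ is ramified and $\bar\tau=\omega$. In all cases $\nu(\tau)=\pm1$. The signs $\iota$ and $o(\tau)$ matter only for Theorem B:

| $V$ | $\iota$ | $o(\tau)$ |
|---|---|---|
| symplectic | $1$ | $-1$ if $\tau=\omega_0$, otherwise $1$ |
| orthogonal | $(-1)^{n_1}$ | $1$ |
| unramified unitary | $1$ | not needed |
| ramified unitary, $n$ even | $-1$ | $\nu(\tau)$ |
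| ramified unitary, $n$ odd | $1$ | $\nu(\tau)\,d(\mathsf V_0)$ |

Let $S_a$ be the $a$-dimensional irreducible representation of $\mathrm{SL}_2(\mathbb C)$, with $S_a=0$ for $a\le0$.

**Theorem A.** *For every depth zero supercuspidal $\pi$ and every $\tau\in\Sigma$, the representation $\tau|\det|^s\rtimes\pi$, $s\geq0$, is reducible exactly at $s=|t_\tau|$. Moreover*
$$\varphi_\pi=\bigoplus_{\tau\in\Sigma}\varphi_\tau\otimes\big(S_{2|t_\tau|-1}\oplus S_{2|t_\tau|-3}\oplus\cdots\big).$$

We regard $\eta_\pi$ as a $\pm1$-valued function on the irreducible summands of $\varphi_\pi$ that have the same sign as $\varphi_\pi$. Let $\eta_\pi(z)$ be the product of its values, taken with multiplicity. We use the usual conventions $\eta_\pi(z)=1$ for symplectic groups and $\eta_\pi(z)=\omega_{F/F_0}(\operatorname{disc}V)$ for unitary groups.

The function $\eta_\pi$ depends on a normalisation, which we fix compatibly along each Witt tower. There is no further choice for odd orthogonal or odd unitary groups. For the other quasi-split groups we single out the following.

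* **(N1)** If $V$ is symplectic, or split hermitian of even dimension, take the Whittaker datum given by $u_v(c)\mapsto\psi(\theta c)$ on the simple root group consisting of transvections. Here $\theta$ is $1$, a unit of trace zero, or $\varpi$, in the symplectic, unramified and ramified cases respectively.
* **(N2)** If $G$ is quasi-split even orthogonal, scale $h$ so that the plane in the Witt tower contains a vector $e$ with $h(e,e)=1$. Take the Whittaker normalisation of [AG] whose distinguished element of $\mathrm O\smallsetminus\mathrm{SO}$ is $\mathrm r_e$. Characters of $\mathrm O_2$ trivial on $\mathrm r_e$ then have $\eta=1$.

Define a function on the summands of $\varphi_\pi$ by
$$\eta^0_\pi(\varphi_\tau\otimes S_{2j-1})=(-1)^{j-1}\operatorname{sgn}t_\tau,\qquad \eta^0_\pi(\varphi_\tau\otimes S_{2j})=(-1)^j.$$

**Theorem B.**

1. *If $G$ is odd orthogonal, odd unitary, or normalised by (N1) or (N2), then $\eta_\pi=\eta_\pi^0$ for every depth zero supercuspidal $\pi$.*
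2. *For any even unitary or even orthogonal Witt tower there are a sign $\varsigma$ and, in the orthogonal case, $c\in F^\times$ with the following property. For every depth zero supercuspidal $\pi$ in the tower and every irreducible $\sigma\subset\varphi_\pi$,*
$$\eta_\pi(\sigma)=\eta^0_\pi(\sigma)\cdot\begin{cases}\varsigma^{\dim\sigma}&\text{(unitary)},\\ \varsigma^{\dim\sigma}\det\sigma(c)&\text{(orthogonal)}.\end{cases}$$

The factors in (2) are the usual changes of normalisation: a change of Whittaker datum and, for orthogonal groups, the twist by $\det$.

In Tam's case $|x_0|=|x_1|$ for every $f$, so one $t_\tau$ in each pair is zero and the other is $\pm r_f$. This gives the parameters in [T, Theorem 1.1].

**Example.** Take $G=\mathrm{Sp}_{10}$ and $(n_0,n_1)=(8,2)$, with $m_-(\rho_0)=2$, $m_-(\rho_1)=1$, and all other $m_f$ zero. Lemma 5 gives $x_+(\rho_0)=1$ and $x_+(\rho_1)=-1$. If $(x_-(\rho_0),x_-(\rho_1))=\pm(4,2)$, then
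$$\varphi_\pi=\omega_0\oplus\omega_1\otimes(S_1\oplus S_3\oplus S_5)\oplus\omega_2,\qquad \eta_\pi=(-;\ \pm,\mp,\pm;\ \pm).$$
For $\pm(4,-2)$, exchange $\omega_1$ and $\omega_2$.

## 3. Notation and results used

Let $W=F^m\oplus V\oplus F^m$, with form $\epsilon a^\dagger b'+h(v,v')+b^\dagger a'$ on vectors $(a,v,b)$ and $(a',v',b')$. Let $P=MN$ be the stabiliser of the first summand, and $\bar N$ the opposite of $N$. Write $[a,g]=\operatorname{diag}(a,g,a^{\dagger-1})\in M$ and $Z^*=Z^\dagger J$, and put
$$n(Z,Y)=\begin{pmatrix}1&-Z^*&Y\\0&1&Z\\0&0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&0&1\\0&1&0\\ \epsilon&0&0\end{pmatrix}.$$
The group $N$ consists of the $n(Z,Y)$ with $Y+\epsilon Y^\dagger+Z^*Z=0$. For invertible $Y$, matrix multiplication gives
$$w^{-1}n(Z,Y)w=n(ZY^{-1},\epsilon Y^{-1})\,[\epsilon Y^{\dagger-1},\,1+ZY^{-1}Z^*]\,w^{-1}\,n(\epsilon ZY^{\dagger-1},\epsilon Y^{-1}).\tag{1}$$
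The same notation and identity apply over $k$.

For each self-dual $\tau$ fix an operator $A$ with $A\tau(a^{\dagger-1})=\tau(a)A$ and $A^2=1$. Take $A=1$ if $m=1$. Put $I(s)=\tau|\det|^s\rtimes\pi$, and define
$$\mathcal M(s):I(s)\to I(-s),\qquad \mathcal M(s)\Phi(x)=A\int_N\Phi(w^{-1}nx)\,dn.$$
For tempered $\pi$ this converges when $\operatorname{Re}s>0$ and continues meromorphically [W1, §IV].

### Finite groups

We use two results of Lusztig ([Lu], [LS, §7]; see also [T, §§2.3, 3.3]).

**(F1)** For each type of space, every finitely supported family $(m_f)$ comes from a cuspidal pair $(\mathsf V,\rho)$.

**(F2)** The Harish-Chandra induction of $\bar\tau\otimes\rho$ has two inequivalent irreducible constituents, whose degrees have ratio $q^{mr_f}$.

The reference [LS] uses special orthogonal groups, and (F2) passes to full orthogonal groups as follows. In odd dimension, $\mathrm O=\mathrm{SO}\times\{\pm1\}$. In even dimension with $(m_+,m_-)\neq(0,0)$, the representation $\rho$ stays irreducible on $\mathrm{SO}$ [LS, Prop. 7.9]. In the remaining case the representation in (F2) is induced from its analogue for $\mathrm{SO}$. This preserves the ratio for ordinary $f$, and gives two constituents of equal degree for exceptional $f$.

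### The local Langlands correspondence

We use the following established properties. The correspondence and the intertwining relation are due to [Ar], [Mok], [AGIKMS] for quasi-split groups, and to [KMSW], [MR], [CZ], [I] for inner forms. See [AG] for $\mathrm O_{2n}$. These works rely on the twisted weighted fundamental lemma, for which see [HD].

**(L1) Determinant and centre** (see [GGP, §§8, 10] and [La]). The determinant of $\varphi_\pi$ is trivial for symplectic and odd orthogonal $V$, and is the Hilbert symbol $(\cdot,\operatorname{disc}V)$ for even orthogonal $V$. For symplectic and even orthogonal $V$,
$$\pi(-1)=\varepsilon(\tfrac12,\varphi_\pi,\psi)/\varepsilon(\tfrac12,\det\varphi_\pi,\psi).$$
For unitary $V$, $\pi(x/\bar x)=\det\varphi_\pi(x)$ for $x\in F^\times$.

**(L2) Normalisation.** The sign $\eta_\pi(z)$ depends only on the Witt tower. A tempered representation generic for the chosen Whittaker datum has $\eta_\pi=1$.

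**(L3) Induction.** Let $\pi$ be tempered and $\tau$ unitary supercuspidal. Every constituent $\pi'$ of $\tau\rtimes\pi$ has parameter $\varphi_\tau\oplus\varphi_\pi\oplus\varphi_{\tau^*}$, and $\eta_{\pi'}$ extends $\eta_\pi$.

**(L4) Mœglin's theorem** ([Mœ], [MR]). Let $\pi$ be supercuspidal. For each self-dual supercuspidal $\tau$ there is a unique $s_\tau\geq0$ with $I(s_\tau)$ reducible. It lies in $\mathbb Z$ if $\tau$ is good and in $\frac12+\mathbb Z$ if $\tau$ is bad, and
$$\varphi_\pi=\bigoplus_\tau\varphi_\tau\otimes(S_{2s_\tau-1}\oplus S_{2s_\tau-3}\oplus\cdots).$$
The values of $\eta_\pi$ on consecutive summands $\varphi_\tau\otimes S_a$ and $\varphi_\tau\otimes S_{a+2}$ are opposite. Its value on a summand $\varphi_\tau\otimes S_2$ is $-1$.

**(L5) Local intertwining relation.** Let $\tau$ be good, and put $\psi_F=\psi\circ\operatorname{tr}_{F/F_0}$. There is a nonzero meromorphic function $c_{\tau,V}(s)$, independent of the tempered representation $\pi$ of $G(V)$, such that
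$$c_{\tau,V}(s)\,\pi(-1)^m\,\gamma(s,\varphi_\tau\otimes\varphi_\pi^\vee,\psi_F)\,\mathcal M(s)$$
is holomorphic at $0$. Its value there acts on each constituent $\pi'$ of $I(0)$ by $\eta_{\pi'}(\varphi_\tau)$.

This is a weakened form of the usual relation. The standard Weyl representative is $w[a,(-1)^m]$ with $a$ independent of $\pi$; see [GI, §7.3], [At, §6] and [AG, §3]. Everything in the normalisation that does not involve $\pi$ has been absorbed into $c_{\tau,V}$. This includes $a$, the measure, the $\lambda$-factor, the normalisation of $A$, the sign of the inner form, and the Asai, exterior square or symmetric square factor.

## 4. The intertwining operator on a type

Let $\pi=\operatorname{c-Ind}(\rho_0\otimes\rho_1)$ and $\tau\in\Sigma$. The operator $A$ preserves the subspace $\bar\tau$ of $\tau$.

For a finite cuspidal pair $(\mathsf V,\rho)$, let $\mathsf W$ and $\mathsf N$ be the finite analogues of $W$ and $N$. Define a scalar $\beta(\bar\tau,\rho)$ by
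$$|\mathsf N|^{-1/2}\sum_{\substack{n(Z,Y)\in\mathsf N\\ \det Y\neq0}}\bar\tau(Y)\otimes\rho(1+ZY^{-1}Z^*)=\beta(\bar\tau,\rho)\,A\otimes1.\tag{2}$$
The substitution $(Z,Y)\mapsto(gZa^\dagger,aYa^\dagger)$ and Schur's lemma show that the left side has this form. Conjugating by $A$ shows that (2) also holds with $\bar\tau(Y^{\dagger-1})$ in place of $\bar\tau(Y)$. Write $\beta_i=\beta(\bar\tau,\rho_i)$ and $c_i=\bar\tau(\epsilon_i)=\pm1$.

Let $K_0,K_1\subset G(W)$ be the stabilisers of $\mathfrak o^m\oplus L\oplus\mathfrak o^m$ and $\mathfrak o^m\oplus L\oplus\mathfrak p^m$. Their reductive quotients are
$$K_0/K_0^+=G(\mathsf W_0)\times G(\mathsf V_1),\qquad K_1/K_1^+=G(\mathsf V_0)\times G(\mathsf W_1).$$
For $\mathsf W_1$ we use the coordinates $(a,v,\bar\varpi b)$ and the form $\varpi^{-1}h$. The element "$w$" of $G(\mathsf W_1)$ then lifts to $w_1=[\bar\varpi^{-1},1]w$, and
$$w^2=[\epsilon_0,1],\qquad w_1^2=[\epsilon_1,1],\qquad w_1^{-1}=[\varpi^{-1},1]w^{-1}.$$

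The group $\mathcal J=K_0\cap K_1$ is the preimage of the upper parabolic subgroup in $K_0/K_0^+$, and of the lower one in $K_1/K_1^+$. It has an Iwahori decomposition with $\mathcal J\cap M=\mathrm{GL}_m(\mathfrak o)\times K$. Inflate $\lambda=\bar\tau\otimes\rho_0\otimes\rho_1$ to $\mathcal J$.

Put $\mathsf N_i=(N\cap K_i)/(N\cap K_i^+)$ and $Q_i=|\mathsf N_i|$. We have $N\cap K_0=N\cap K_1^+$, and $[\varpi^{-1},1]$ conjugates $N\cap K_0^+$ onto $N\cap K_1$. So the modulus character of $P$ takes the value $Q_0Q_1$ on $[\varpi^{-1},1]$.

Regard $H_s=\operatorname{Hom}_{\mathcal J}(\lambda,I(s))$ as a space of functions $\Phi:G(W)\to\operatorname{Hom}(\lambda,\tau\otimes\pi)$. The Jacquet module of $I(s)$ has two composition factors, each containing $\lambda$ once. Hence $\dim H_s=2$ by [MP, Prop. 6.7]. By the Iwahori decomposition, each of $P\mathcal J$ and $Pw^{-1}\mathcal J$ supports a nonzero element of $H_s$. We may therefore define coordinates $(\alpha,\alpha')$ on $H_s$ by
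$$\Phi(1)=\alpha,\qquad \Phi(w^{-1})=Q_0^{-1/2}\alpha'A.$$
The corresponding basis depends holomorphically on $s$. Give $N\cap K_0$ volume $Q_0^{1/2}$.

**Proposition 1.** *The map $\mathcal M(s):H_s\to H_{-s}$ has matrix*
$$\begin{pmatrix}\kappa&1\\c_0&\beta_0+\kappa\end{pmatrix},\qquad \kappa=\frac{\tau(\varpi)\beta_1+q^{-ms}\beta_0}{q^{ms}-q^{-ms}}.$$

*Proof.* Define endomorphisms of $H_s$ by
$$T_0\Phi(x)=Q_0^{-1/2}\sum_{n\in\mathsf N_0}\Phi(xnw)A,\qquad T_1\Phi(x)=Q_1^{-1/2}\sum_{n\in\mathsf N_1}\Phi(xw_1^{-1}n)A.$$
They are built from right translations, so they commute with $\mathcal M(s)$.

The restriction of $\Phi$ to $K_i$ is an $\operatorname{End}(\lambda)$-valued function on $K_i/K_i^+$, equivariant under a parabolic subgroup on each side. By cuspidality it vanishes outside the two double cosets represented by elements normalising the Levi subgroup. So in $T_0\Phi(w^{-1})$ and $T_1\Phi(1)$, only $n=1$ and the $n(Z,Y)$ with $Y$ invertible contribute.

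For invertible $Y$, put $g=1+ZY^{-1}Z^*$. By (1),
$$\Phi(w^{-1}nw)=c_0\big(\bar\tau(Y^{\dagger-1})\otimes\rho_0(g)\big)\Phi(w^{-1})\qquad(n\in\mathsf N_0),$$
$$\Phi(w_1^{-1}n)=\big(\bar\tau(Y^{\dagger-1})\otimes\rho_1(g)\big)\Phi(1)\qquad(n\in\mathsf N_1).$$
Put $z_s=\tau(\varpi)^{-1}q^{ms}$. Then $\Phi(w_1^{-1})=z_sQ_1^{1/2}\alpha'A$ and $\Phi(w_1)=c_1\Phi(w_1^{-1})$. Using (2) and left $N$-invariance, we get
$$T_0\Phi(1)=c_0\alpha',\qquad T_0\Phi(w^{-1})=Q_0^{-1/2}(\alpha+c_0\beta_0\alpha')A,$$
$$T_1\Phi(1)=\beta_1\alpha+z_s\alpha',\qquad T_1\Phi(w_1)=Q_1^{1/2}\alpha A.$$
Thus
$$T_0=\begin{pmatrix}0&c_0\\1&c_0\beta_0\end{pmatrix},\qquad T_1=\begin{pmatrix}\beta_1&z_s\\c_1z_s^{-1}&0\end{pmatrix}.\tag{3}$$

The function $\Phi$ with coordinates $(0,1)$ is supported on $Pw^{-1}(N\cap K_0)$, so $\mathcal M(s)\Phi(1)=1$. Hence the upper right entry of $\mathcal M(s)$ is $1$. Since $\mathcal M(s)$ commutes with the nonscalar matrix $T_0$, it equals $c_0T_0+\kappa$ for a scalar $\kappa$. Comparing upper right entries in $\mathcal M(s)T_1=T_1\mathcal M(s)$ gives
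$$\kappa z_s=\beta_1+z_{-s}(\beta_0+\kappa),$$
which determines $\kappa$. ∎

Put $\zeta(\bar\tau,\mathsf V)=1$, unless $f=X+1$ is exceptional. In that case put $\zeta=\omega(-2)$ for orthogonal $\mathsf V$ and $\zeta=\mathfrak g$ for symplectic $\mathsf V$. Writing $\zeta_i=\zeta(\bar\tau,\mathsf V_i)$, we have
$$\zeta_i^2=c_i,\qquad \nu(\tau)=\tau(\varpi)\zeta_1/\zeta_0.$$

**Lemma 2.** *We have $\beta(\bar\tau,\rho)=\zeta\,(q^{my/2}-q^{-my/2})$ for a real number $y=y(\bar\tau,\rho)$ with $|y|=r_f$. If $f$ is exceptional, then $y=x_f(\rho)$.*

*Proof.* Lift $\mathsf V$ to a unimodular orthogonal, symplectic or unramified hermitian lattice, so that $\rho=\rho_0$. The matrix $T_0$ in (3) describes multiplication by the generator supported on the big cell in the endomorphism algebra of the representation in (F2). That generator has trace zero on the induced representation. So its two eigenvalues have ratio $-q^{\pm mr_f}$. By (3), their product is $-\zeta^2$ and their sum is $\pm\beta$. This gives the first assertion.

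For exceptional $f$, take traces in (2). In the orthogonal case, $Y=-h(Z,Z)/2$ and $1+ZY^{-1}Z^*=\mathrm r_Z$. In the symplectic case, $Y\in k^\times$ is arbitrary and $1+ZY^{-1}Z^*=u_Z(Y^{-1})$. In both cases
$$\beta/\zeta=|\mathsf N|^{-1/2}\Theta_\pm(\rho)/\dim\rho.\qquad∎$$

Write $y_i=y(\bar\tau,\rho_i)$ and
$$\tilde t_\tau=(y_0+\nu(\tau)y_1)/2.$$

**Proposition 3.** *The representation $I(|\tilde t_\tau|)$ is reducible. If $\tilde t_\tau\ne0$, then $\mathcal M(s)|_{H_s}$ has a simple pole at $0$, and its residue is a positive multiple of the scalar $\zeta_0\operatorname{sgn}\tilde t_\tau$.*

*Proof.* Put $U=q^{ms}$, $p_0=q^{my_0/2}$, $p_1=q^{m\nu(\tau)y_1/2}$ and $B_i=p_i-p_i^{-1}$. Then $\beta_0=\zeta_0B_0$, $\tau(\varpi)\beta_1=\zeta_0B_1$ and $p_0p_1=q^{m\tilde t_\tau}$. Proposition 1 gives
$$\det\mathcal M(s)|_{H_s}=-c_0\,\frac{\big(U+U^{-1}-p_0p_1-(p_0p_1)^{-1}\big)\big(U+U^{-1}+p_0/p_1+p_1/p_0\big)}{(U-U^{-1})^2},$$
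$$\operatorname{Res}_{s=0}\mathcal M(s)|_{H_s}=\zeta_0\,\frac{B_0+B_1}{2m\log q}.$$
Since $\sinh$ is odd and increasing, $B_0+B_1$ has the sign of $\tilde t_\tau$.

If $\tilde t_\tau\neq0$, then $\mathcal M(|\tilde t_\tau|)$ is nonzero and not injective. So $I(|\tilde t_\tau|)$ is reducible.

If $\tilde t_\tau=0$, then $\mathcal M(s)|_{H_s}$ is holomorphic and nonscalar at $0$. The leading Laurent coefficient of $\mathcal M(s)$ is therefore not a nonzero scalar. By Schur's lemma, $I(0)$ is reducible. ∎

## 5. Proof of Theorem A

**Lemma 4.** *For ordinary $f$, the sign $\delta=y(\bar\tau,\rho)/x_f(\rho)$ depends only on $\bar\tau$, $A$, the type of $\mathsf V$, and $\dim\mathsf V\bmod2$. For every $\tau\in\Sigma$ we have $\tilde t_\tau=\pm t_\tau$, with a sign that depends only on $\tau$ and the Witt tower.*

*Proof.* For ordinary $f$,
$$\tilde t_\tau=(\delta_0x_0+\tau(\varpi)\delta_1x_1)/2,\qquad x_i\in\tfrac12+2\mathbb Z.$$
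This is an integer exactly when $\tau(\varpi)\delta_1=-\delta_0$. By Proposition 3 and (L4),
$$\tau\text{ is good}\iff\tau(\varpi)\delta_1=-\delta_0.\tag{4}$$

Apply (4) to a unimodular lift of $\mathsf V$, with $\mathsf V_1=0$ and $\tau(\varpi)=1$. Then $\delta_1$ does not depend on $\rho$, and goodness depends only on the type and dimension parity of $\mathsf V$. This proves the first assertion.

For general $\pi$, (4) gives $\tilde t_\tau=\delta_0(x_0-x_1)/2$ if $\tau$ is good, and $\tilde t_\tau=\delta_0(x_0+x_1)/2$ if $\tau$ is bad. For exceptional $f$, Lemma 2 gives $t_\tau=o(\tau)\tilde t_\tau$. The Witt class of $V$ determines, and is determined by, the Witt classes of $\mathsf V_0$ and $\mathsf V_1$. So $\delta_0$, $\iota$ and $o(\tau)$ are constant on the tower. ∎

Proposition 3, Lemma 4 and (L4) now give $s_\tau=|t_\tau|$ for all $\tau\in\Sigma$. It remains to check that these $\tau$ exhaust $\varphi_\pi$, which we do by counting dimensions.

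Each $\tau$ contributes $m\lfloor t_\tau^2\rfloor$. The pair over an ordinary $f$ contributes
$$m\left(\frac{x_0^2+x_1^2}{2}-\frac14\right)=m\big(N_f(\rho_0)+N_f(\rho_1)\big).$$
The pair over an exceptional $f$ contributes $(x_0^2+x_1^2)/2$, less $\frac12$ if the pair is bad.

In the unramified unitary case the total is $n$, as required. If $k=k_0$, the table in §2.3 gives
$$\sum_{f\text{ ordinary}}N_f\deg f+\frac{x_+^2+x_-^2}{2}=\begin{cases}\dim\mathsf V&\mathsf V\text{ orthogonal},\\ \dim\mathsf V+\frac12&\mathsf V\text{ symplectic}.\end{cases}$$
For $V$ symplectic, even orthogonal, odd orthogonal and ramified unitary, the numbers of bad exceptional pairs are $0,0,2,1$. The totals are therefore $n+1,\ n,\ n-1,\ n$. In each case this is $\dim\varphi_\pi$, and Theorem A follows. ∎

Theorem A has a consequence for finite groups that we need below. Put $\ell(\rho)=\sum_{f\text{ ordinary}}N_f$, and note that
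$$N_f=\tfrac12\big(x_f^2-\tfrac14\big)\equiv\tfrac12\big(x_f-\tfrac12\big)\pmod2\qquad(f\text{ ordinary}).\tag{5}$$

**Lemma 5.** *Every cuspidal pair $(\mathsf V,\rho)$ satisfies the relation for its type:*
$$\begin{aligned}&\ell\equiv\dim\mathsf V\pmod 2&&\text{(unitary)},\\ &(x_+-1)/2+x_-/2+\ell\equiv0\pmod2&&\text{(symplectic)},\\ &(-1)^{(x_+-x_-)/2+\ell}=d(\mathsf V)&&\text{(orthogonal)}.\end{aligned}$$
*Moreover, let $f\ne f'$ be self-dual. Adding $2$ to both $x_f(\rho)$ and $x_{f'}(\rho)$ gives the invariants of a cuspidal pair $(\mathsf V',\rho')$ with $\mathsf V'$ Witt equivalent to $\mathsf V$.*

*Proof.* The unitary relation holds because every $f$ has odd degree.

For the other two, take $F=F_0$ and $(\mathsf V_0,\rho_0)=(\mathsf V,\rho)$. If $\dim\mathsf V$ is even, take $\mathsf V_1=0$. If it is odd, take $\mathsf V_1=\langle1\rangle$ and $\rho_1$ trivial, so that $x_\pm(\rho_1)=1$. By (L1) and $(\varpi,-\varpi)=1$, the value $\det\varphi_\pi(\varpi)$ is $1$ in the symplectic case and $d(\mathsf V)$ in the orthogonal case. By Theorem A and (5), it also equals $(-1)^{t_{\omega_0}+t_{\omega_2}+\ell}$. This gives the stated relations.

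For the last assertion, (F1) realises the required absolute values. Scaling the form by a nonsquare sends $(x_+,x_-)$ to $(x_+,-x_-)$. In the orthogonal case, twisting by $\det$ sends it to $(-x_+,-x_-)$, so all signs occur. In the symplectic case, the sign of $x_+$ is the unique one allowed by the relation.

By (5), adding $2$ to two coordinates does not change the parity of the expression in the relevant relation. So the new family occurs. The relations, together with $x_\pm\equiv\dim\mathsf V\pmod 2$ in the orthogonal case, show that the Witt class is unchanged. ∎

## 6. The intertwining operator detects $\eta_\pi$

In this section $\tau\in\Sigma$ is good, and $\pi$ is any irreducible tempered representation of $G(V)$.

**Lemma 6.** *The number $\pi(-1)^m\,\varepsilon(\frac12,\varphi_\tau\otimes\varphi_\pi^\vee,\psi_F)$ does not depend on $\pi$.*

*Proof.* We use the following fact [GGP, §5]. A conjugate-orthogonal representation $\sigma$, relative to a quadratic extension, has root number $1$ for an additive character trivial on the base field. So for an additive character factoring through the trace, its root number is $\det\sigma(\theta)$, where $\theta\neq0$ has trace zero.

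*Unitary case.* The representation $\varphi_\tau\otimes\varphi_\pi^\vee$ is conjugate-orthogonal. Its root number is $\det\varphi_\tau(\theta)^n\det\varphi_\pi(\theta)^{-m}$, and $\det\varphi_\pi(\theta)=\pi(-1)$ by (L1).

*The case $F=F_0$, $m$ even.* Write $\varphi_\tau=\operatorname{Ind}_{E/F}\xi$. Since $\tau$ is good, $\xi\otimes\varphi_\pi|_E$ is conjugate-orthogonal for $E/E_0$. By inductivity, the root number is
$$\big(\lambda(E/F,\psi)\,\xi(\theta)\big)^{\dim\varphi_\pi}\det\varphi_\pi(N_{E/F}\theta).$$
This is independent of $\pi$ by (L1).

*The case $F=F_0$, $m=1$.* Here $\tau^2=1$ and $\varphi_\pi$ is orthogonal. The root number of an orthogonal parameter equals that of its restriction to the Weil group. Let $\varphi,\varphi'$ be orthogonal, with the same dimension and determinant. The virtual representation $(\tau-1)\otimes(\varphi-\varphi')$ has dimension zero and trivial first and second Stiefel–Whitney classes. By Deligne's theorem [D], its root number is $1$. Thus $\varepsilon(\frac12,\tau\otimes\varphi_\pi,\psi)/\varepsilon(\frac12,\varphi_\pi,\psi)$ is independent of $\pi$. Now apply the formula for $\pi(-1)$ in (L1). ∎

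Let $\mathcal M^\flat$ be the leading Laurent coefficient of $\mathcal M(s)$ at $s=0$.

**Proposition 7.** *There is a constant $C(\tau)$ of absolute value $1$, depending only on $\tau$ and the Witt tower, such that $\mathcal M^\flat$ acts on each constituent $\pi'$ of $\tau\rtimes\pi$ by a positive multiple of $C(\tau)\,\eta_{\pi'}(\varphi_\tau)$.*

*Proof.* The representation $\sigma=\varphi_\tau\otimes\varphi_\pi^\vee$ is tempered and (conjugate-)self-dual. So $L(s,\sigma)=L(s,\sigma^\vee)$ is real, finite and nonzero for $s>0$. It tends to $1$ as $s\to\infty$, so it is positive there. Hence $\gamma(s,\sigma,\psi_F)$ is a positive multiple of $\varepsilon(\frac12,\sigma,\psi_F)$ for $0<s<1$. Now (L5) and Lemma 6 give the assertion with a constant $C(\tau,V)$.

It remains to compare $V$ with $V_+$, its sum with a hyperbolic plane. Choose a unitary unramified character $\mu$ of $F^\times$ with $\mu^2\ne1$. Let $\mathcal M_+(s)$ be the operator attached to $\tau$ and the tempered representation $\mu\rtimes\pi$ of $G(V_+)$. Write $\tau_s=\tau|\det|^s$.

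The element $w$ acts trivially on the added plane. By the product formula for intertwining operators [W1, §IV.3], $\mathcal M_+(s)$ is, up to a positive constant, the composite
$$\tau_s\times\mu\rtimes\pi\longrightarrow\mu\times\tau_s\rtimes\pi\xrightarrow{\ \operatorname{Ind}\mathcal M(s)\ }\mu\times\tau_{-s}\rtimes\pi\longrightarrow\tau_{-s}\times\mu\rtimes\pi.$$
The outer maps are induced from the standard operators $J_{\bar R|R}$ and $J_{R|\bar R}$, for the two parabolic subgroups $R,\bar R$ of $\mathrm{GL}_{m+1}$ with Levi subgroup $\mathrm{GL}_m\times\mathrm{GL}_1$. Since $\mu\not\cong\tau$, they are holomorphic and invertible at $s=0$. There they are adjoint to each other [W1, §IV.1], so their product is a positive scalar.

Thus $\mathcal M_+^\flat$ is conjugate to a positive multiple of $\operatorname{Ind}\mathcal M^\flat$. By (L3), passing from $\pi'$ to a constituent of $\mu\rtimes\pi'$ preserves $\eta(\varphi_\tau)$. Therefore $C(\tau,V_+)=C(\tau,V)$. ∎

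## 7. Proof of Theorem B

Fix a Witt tower, and let $\pi$ range over the depth zero supercuspidals of its groups. There is at least one, namely the trivial representation for the anisotropic member.

### Step 1. Reduction to constants

Let $\tau\in\Sigma$ be good, with $t_\tau\neq0$. Then $\varphi_\tau\subset\varphi_\pi$. By (L3) and Proposition 7, $\mathcal M^\flat$ acts on every constituent by a positive multiple of $C(\tau)\eta_\pi(\varphi_\tau)$. In particular it is invertible, so its restriction to $H_0$ is the residue in Proposition 3. Hence
$$\eta_\pi(\varphi_\tau)=C(\tau)^{-1}\zeta_0\operatorname{sgn}\tilde t_\tau=D(\tau)\operatorname{sgn}t_\tau,\tag{6}$$
where $D(\tau)$ is independent of $\pi$ by Lemma 4. By Lemma 5, every good $\tau$ has $t_\tau\neq0$ for some $\pi$. So $D(\tau)=\pm1$.

By (L4), the ratio $\eta_\pi/\eta_\pi^0$ equals $D(\tau)$ on all summands $\varphi_\tau\otimes S_a$ with $\tau$ good, and equals $1$ on those with $\tau$ bad. Consequently
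$$\eta_\pi(z)=\eta^0_\pi(z)\prod_{\tau\text{ good}}D(\tau)^{t_\tau}.\tag{7}$$

### Step 2. The sign $\eta_\pi^0(z)$ is constant on the tower

Write $\eta^0_\pi(z)$ as a power of $-1$. A good $\tau$ contributes $t_\tau(t_\tau-1)/2$ to the exponent, and a bad one contributes $(t_\tau^2-\frac14)/2$. We add these contributions over the two $\tau$ above each $f$, modulo $2$. Let $\{i,j\}=\{0,1\}$.

* If $f$ is ordinary and the good $\tau$ has $t_\tau=(x_i-x_j)/2$, the sum is $\frac14\big((x_i-\frac12)^2+(x_j+\frac12)^2-1\big)$. By (5), this is congruent to $N_f(\rho_i)$.
* If the pair is exceptional and good, with values $(x_i\pm x_j)/2$, the sum is $\frac14\big((x_i-1)^2+x_j^2-1\big)$. This is congruent to $(x_i-1)/2$ if both $x$'s are odd, and to $x_j/2$ if both are even.
* If the pair is exceptional and bad, the sum is $\frac14(x_0^2+x_1^2-1)$. This is congruent to half of whichever of $x_0,x_1$ is even.

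Insert the signs $\iota$ and $o$, and apply Lemma 5. In each case the total involves only one $\rho_i$.

| $V$ | exponent mod $2$ | evaluated at | $\eta_\pi^0(z)$ |
|---|---|---|---|
| symplectic | $(x_+-1)/2+x_-/2+\ell$ | $\rho_1$ | $1$ |
| orthogonal, $n_1$ even | $(x_+-x_-)/2+\ell$ | $\rho_1$ | $d(\mathsf V_1)$ |
| orthogonal, $n_1$ odd | $(x_+-x_-)/2+\ell$ | $\rho_0$ | $d(\mathsf V_0)$ |
| unramified unitary | $\ell$ | $\rho_1$ | $(-1)^{n_1}$ |
| ramified unitary, $n$ even | $(x_+-x_-)/2+\ell$ | $\rho_0$ | $d(\mathsf V_0)$ |

For ramified unitary $V$ with $n$ odd, first omit the factor $d(\mathsf V_0)$ from $o$. The exponent is then the one in the first row, which is even. Restoring the factor multiplies $\eta^0_\pi$ by $d(\mathsf V_0)$ on an odd number of summands. So $\eta^0_\pi(z)=d(\mathsf V_0)$.

In all cases $\eta_\pi^0(z)$ depends only on the tower. For unitary groups it equals $\omega_{F/F_0}(\operatorname{disc}V)$.

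### Step 3. The shape of $D$

By (7), (L2) and Step 2, the product $\prod D(\tau)^{t_\tau}$ is independent of $\pi$. Let $D_f$ be the product of $D(\tau)$ over the good $\tau$ above $f$, with the empty product equal to $1$.

Given $f\ne f'$, modify $\rho_0$ as in Lemma 5. We stay in the same tower. The numbers $t_\tau$ change by $\pm1$ for $\tau$ over $f$ or $f'$, and are otherwise unchanged. Hence $D_fD_{f'}=1$, so all $D_f$ equal one sign $\Delta$.

* *Odd orthogonal.* The exceptional pairs are bad, so $\Delta=1$. Hence $D=1$.
* *Unramified unitary.* Every $f$ is ordinary of odd degree, so $D(\tau)=\Delta^m$.
* *Ramified unitary.* One exceptional pair is bad, so $\Delta=1$. Thus $D=1$ over ordinary $f$, where $m$ is even, and $D$ takes a common value $\varsigma$ on the two good characters. So $D(\tau)=\varsigma^m$.
* *Symplectic or even orthogonal.* We have $D(\omega_0)=\Delta D(1)$, $D(\omega_2)=\Delta D(\omega_1)$, and $D=\Delta$ over ordinary $f$. Put $\varsigma=D(1)$, and choose $c$ with $\omega_0(c)=\Delta$ and $\omega_1(c)=\varsigma D(\omega_1)$. By §2.2, $D(\tau)=\varsigma^m\det\varphi_\tau(c)$.

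In a summand $\varphi_\tau\otimes S_a$, the integer $a$ is odd exactly when $\tau$ is good. So these formulas prove part (2), and part (1) for odd orthogonal groups.

### Step 4. The normalisations

*Odd unitary groups.* By Step 2, $\eta_\pi(z)=\eta_\pi^0(z)$. So $\varsigma^n=1$, and $\varsigma=1$.

*Case (N1).* It suffices to test one representation with $n=2$.

Let $\rho^\psi$ be the cuspidal representation of $\mathrm{SL}_2(k)$ of dimension $(q-1)/2$ that contains the character $u_v(c)\mapsto\psi(c)$. For $v\neq0$ and $c\neq0$,
$$\operatorname{tr}\rho^\psi(u_v(c))=\sum_{b\in k^{\times2}}\psi(bc)=\tfrac12\big(-1+\omega(c)\,\mathfrak g\,q^{1/2}\big).$$
Hence $(x_+,x_-)=(-1,2)$.

In the symplectic case take $\rho_0=\rho^\psi$. In the ramified unitary case take $\rho_1=\rho^\psi$. In the unramified unitary case take for $\rho_0$ any cuspidal representation of the finite group $\mathrm U_2$; it contains every nontrivial character of the unipotent radical.

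In each case the type contains the restriction of the Whittaker character of (N1). So $\pi$ is generic by Frobenius reciprocity, and $\eta_\pi=1$ by (L2). The formulas of §2.4 give $t_\tau=1$ for the following $\tau$:

* $\omega_0,\omega_1,\omega_2$ in the symplectic case;
* both good characters in the ramified case;
* two good characters in the unramified case.

By (6), $D=1$ on these characters. Step 3 then gives $D=1$ everywhere.

*Case (N2).* By Step 3, it suffices to prove $D=1$ on $1,\omega_0,\omega_1,\omega_2$.

Suppose the plane is anisotropic. Test the two characters of $\mathrm O_2$ that are trivial on $\mathrm r_e$.

* If $n_0=2$, they have $(x_+,x_-)(\rho_0)=(2,0)$ and $(0,2)$.
* If $n_0=n_1=1$, they have $x_\pm(\rho_0)=1$, and the two choices of $\rho_1$ have opposite invariants $x_\pm(\rho_1)\in\{1,-1\}$.

Either way, each of the four characters $\tau$ has $t_\tau=1$ for one of the two test representations. Both have $\eta=1$, so $D(\tau)=1$.

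Suppose the plane is split. Apply Proposition 7 with $V=0$. Then $N=1$ and $\mathcal M(0)\Phi(x)=\Phi(w^{-1}x)$. Taking $e=(1,\frac12)$ gives $\mathrm r_e=[-2,1]w$. So $\mathcal M(0)$ acts by $\tau(-2)=\zeta_0$ on the constituent of $\tau\rtimes1$ that is trivial on $\mathrm r_e$. Hence $C(\tau)=\zeta_0$. Since $\tilde t_\tau=t_\tau$ for these characters, (6) gives $D(\tau)=1$.

This completes the proof of Theorem B. ∎
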